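\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\begin{document}

\title[A short proof of Jansen's uniqueness criterion]
{A short proof of Jansen's uniqueness criterion for Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jansen proved that a Gibbs point process with non-negative pair potential on a
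complete separable metric space exists and is unique under a continuum
Fern\'andez--Procacci condition. We give a short proof based on one identity,
the Bogoliubov equation for the probability generating functional. The identity
survives weak limits, which gives existence. Its logarithmic form is a recursion
with at most one solution, which gives uniqueness. Only the first term of the
Fern\'andez--Procacci series enters, and the boundary case of the condition is
included. The same method yields the accompanying cluster expansions with their
original bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In infinite volume a Gibbs point process is specified by an equation rather than
by a density, so the first question about it is whether this equation has exactly
one solution. For non-negative pair potentials, Jansen~\cite[Theorem~2.3]{jansen}
gave a positive answer under a continuum form of the condition of Fern\'andez and
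Procacci~\cite{fp}. Her theorem allows any complete separable metric space,
reference measures with atoms, and interactions of infinite range whose strength
is not bounded uniformly in space.

The original proof has two separate parts. Uniqueness follows the method
of~\cite[Chapter~4]{ruelle}: one derives the Kirkwood--Salsburg hierarchy for the
correlation functions of all orders, proves contractivity in a weighted Banach
space of sequences, and appeals to a moment problem. Existence uses weak$^*$
limits of correlation functions, their inversion to Janossy densities,
Kolmogorov's extension theorem, and an approximation of the interaction by local
functions.

Later work enlarged the known domain of uniqueness; see
\cite{hz,bl,mp1,mp2,gap}. Two results are particularly close to the present
setting. Michelen and Perkins~\cite{mp2} use a recursion for one-point densities.
They require a uniform bound on the integrated interaction and a radial
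regularity of the reference measure that excludes atoms, so their theorem does
not contain Jansen's. Betsch and Last~\cite{bl} work in full generality, by a
disagreement coupling combined with an approximation of the random connection
model. Both papers take existence from~\cite{jansen}.

Our purpose is to prove the whole theorem, existence included, by a short
calculation. Here is the idea. Let $G(u)=\mathsf E[\prod_{x\in\eta}u(x)]$ be the
generating functional of the process and $b_x=\e^{-v(x,\cdot)}$ the Boltzmann
factor of a particle at $x$. The Gibbs property says precisely that the gradient
of $G$ at $u$ is the function $x\mapsto G(ub_x)$. In integrated form this
statement involves only values of $G$, so it passes to infinite-volume limits.
Moreover, the ratio
\[
 r(x;u)=G(ub_x)/G(u)\in[0,1]
\]
is both the gradient of $\log G$ and the exponential of an increment of $\log G$.
Writing the increment as an integral of the gradient gives a closed equation for
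$r$. Since the exponential is $1$-Lipschitz on $(-\infty,0]$, two solutions differ
by at most $M^n1$ for every $n$, where $M$ is the integral operator with kernel
$1-\e^{-v}$. The first term of the Fern\'andez--Procacci series already forces
$M^n1\to0$.

The two equations have a history. The one for $G$ is due to
Bogoliubov~\cite{bogoliubov}, and its equivalence with the Gibbs property is
treated by Kondratiev, Kuna and Oliveira~\cite{kko}. The one for $r$ is a variant
of the recursion of Michelen and Perkins~\cite{mp1,mp2}, the closest precursor of
our uniqueness argument. They switch on the interaction with $x$ along growing
balls. We use the line segment from $u$ to $ub_x$, which needs no geometry.
Coupling parameters of this kind go back to Kirkwood~\cite{kirkwood}, and
Meeron~\cite{meeron} used one to prove uniqueness for repulsive gases in $\R^d$.
Our contribution is the resulting proof of the general theorem. It needs no
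hierarchy of correlation functions, no boundary conditions and no coupling of
processes. Both equations are derived below, and the only results we quote are
the three textbook facts in Section~\ref{sec:setting}.

In~\cite{jansen} the uniqueness theorem comes with convergent expansions, and we
prove these too. Other treatments of their convergence are found
in~\cite{faris,nf,jk}. We combine the induction on the number of vertices
from~\cite{ueltschi} with a comparison to a partition function in the
``complementary volume''. That comparison was found for discrete hard-core systems
by Harvey and Vondr\'ak~\cite{hv} and developed by Fialho~\cite{fialho}. Linear
interpolation carries it over to soft interactions in the continuum. We do not
address the independent results of~\cite{jansen} on stochastic integrals.

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} contains the
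entire proof of existence and uniqueness. Sections~\ref{sec:graphs}
and~\ref{sec:expansions} are needed only for the expansions.

\section{Main results}\label{sec:main}

\subsection{Setting}\label{sec:setting}

Let $\X$ be a complete separable metric space and $\lambda$ a Borel measure on
$\X$ that is finite on bounded sets. All sets and functions are tacitly
measurable. We fix an activity $z:\X\to\R_+$ such that the measure
\[
 \dd\sigma:=z\,\dd\lambda
\]
is also finite on bounded sets, and we write $\|\cdot\|$ for the norm of
$L^1(\sigma)$. The configuration space $\mathcal N$ consists of the counting
measures $\eta=\sum_j\delta_{x_j}$ that are finite on bounded sets. It carries the
$\sigma$-algebra generated by the maps $\eta\mapsto\eta(B)$. The pair potential is
a symmetric function $v:\X^2\to[0,\infty]$. Put
\[
 H_n(\vect x)=\sum_{1\le i<j\le n}v(x_i,x_j),\qquad
 W(x;\eta)=\int v(x,y)\,\dd\eta(y),
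\]
\[
 f_x(y)=f(x,y)=\e^{-v(x,y)}-1,\qquad b_x=1+f_x .
\]

\begin{definition}
The set $\mathscr G(z)$ of Gibbs measures consists of the probability measures
$\mathsf P$ on $\mathcal N$ such that, for every $F:\X\times\mathcal N\to\R_+$,
\begin{equation}\label{eq:gnz}\tag{GNZ}
 \mathsf E\Bigl[\int F(x,\eta)\,\dd\eta(x)\Bigr]
 =\int\mathsf E\bigl[F(x,\eta+\delta_x)\,\e^{-W(x;\eta)}\bigr]\,\dd\sigma(x).
\end{equation}
\end{definition}

Choosing $F=\one_B(x)$ shows that a Gibbs measure has \emph{intensity at most
$\sigma$}, that is, $\mathsf E[\eta(B)]\le\sigma(B)$ for all $B$. For
$u:\X\to[0,1]$ and $\eta=\sum_j\delta_{x_j}$, let
\[
 u^\eta=\prod_j u(x_j),\qquad G(u)=\mathsf E[u^\eta].
\]
Thus $\e^{-W(x;\eta)}=b_x^\eta$, and $h\mapsto G(\e^{-h})$ is the Laplace
functional. We use the following general facts about point processes.
\begin{enumerate}
\item[(F1)] A finite measure on $\mathcal N$ is determined by the integrals of the
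functions $\eta\mapsto u^\eta$, where $u:\X\to[0,1]$ equals $1$ outside a bounded
set \cite[Proposition~2.10]{lp}.
\item[(F2)] The Poisson process with intensity measure $\sigma$
satisfies~\eqref{eq:gnz} with $W=0$ (Mecke's formula, \cite[Theorem~4.1]{lp}).
\item[(F3)] Let $(\mathsf P_n)$ be probability measures on $\mathcal N$. Suppose
that for each closed ball $B$ and each $\varepsilon>0$ there are $c<\infty$ and a
compact $K\subset B$ with $\mathsf P_n(\eta(B)>c)\le\varepsilon$ and
$\mathsf P_n(\eta(B\setminus K)>0)\le\varepsilon$ for all $n$. Then a subsequence
converges weakly to a probability measure on $\mathcal N$. Along it,
$\int h\,\dd\eta$ converges in law for every bounded continuous $h$ with bounded
support (Prokhorov's theorem, with \cite[Proposition~11.1.VI]{dvj}).
\end{enumerate}

\subsection{Existence and uniqueness}

Jansen's condition with parameter $t$ asks for a function $a:\X\to\R_+$ such that
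\begin{equation}\label{eq:fp}\tag{$\mathsf{FP}_t$}
 1+\sum_{k=1}^\infty\frac{\e^{tk}}{k!}\int_{\X^k}\e^{-H_k(\vect y)}
 \prod_{j=1}^k|f(x,y_j)|\,\e^{a(y_j)}\,\dd\sigma^k(\vect y)\le\e^{a(x)}
\end{equation}
for $\lambda$-almost all $x$. If $t\ge0$, dropping the terms with $k\ge2$ gives
the linear condition
\begin{equation}\label{eq:lin}\tag{$\mathsf L$}
 1+\int|f(x,y)|\,\e^{a(y)}\,\dd\sigma(y)\le\e^{a(x)}.
\end{equation}

\begin{theorem}\label{thm:main}
If~\eqref{eq:lin} holds for some $a:\X\to\R_+$ and $\lambda$-almost all $x$, then
$\#\mathscr G(z)=1$. In particular, $\#\mathscr G(z)=1$ if~\eqref{eq:fp} holds for
some $t\ge0$.
\end{theorem}

For $t>0$ the second statement is \cite[Theorem~2.3]{jansen}. The proof given
there does not cover $t=0$.

\begin{example}
Let $\lambda$ be Lebesgue measure on $\R^d$, let $z$ be constant, and let $v$ be
translation invariant. Then~\eqref{eq:lin} has a constant solution $a$ exactly
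when $z\int|f(0,y)|\,\dd y<1$. This is Meeron's bound~\cite{meeron}.
\end{example}

\begin{remark}[Null sets]
Changing $v$ on a $\lambda^2$-null set does not change $\mathscr G(z)$. Indeed,
by~\eqref{eq:gnz} a given $\lambda$-null set almost surely contains no point of
$\eta$, so for almost every $x$ the variable $W(x;\eta)$ is almost surely
unchanged. In particular, potentials that are non-negative only almost everywhere
are covered. We may also set $v(x,y)=0$ whenever $x$ or $y$ lies in the
exceptional set of~\eqref{eq:lin} or~\eqref{eq:fp}. In the proofs we therefore
assume that the condition holds for \emph{every} $x$.
\end{remark}

\subsection{Convergent expansions}

Let $\rho_n$ be the density, with respect to $\sigma^n$, of the $n$-th factorial
moment measure $\mathsf E[\eta^{(n)}]$. (Multiplication by $z(x_1)\cdots z(x_n)$
gives the density with respect to $\lambda^n$ used in~\cite{jansen}.) The
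truncated functions $\rho_n^{\mathsf T}$ are defined recursively by
\begin{equation}\label{eq:truncdef}
 \rho_n(\vect x)=\sum_{\pi\in\mathcal P_n}\prod_{V\in\pi}
 \rho^{\mathsf T}_{\#V}(\vect x_V),
\end{equation}
where $\mathcal P_n$ is the set of partitions of $\{1,\dots,n\}$. Let
\[
 \psi_{n,n+k}(x_1,\dots,x_{n+k})=\sum_\gamma\prod_{\{i,j\}\in E(\gamma)}f(x_i,x_j),
\]
the sum running over the graphs $\gamma$ on $\{1,\dots,n+k\}$ in which every
component contains one of the roots $1,\dots,n$. The Ursell function
$\varphi_m^{\mathsf T}=\psi_{1,m}$ is the sum over connected graphs. We write
$u^{\otimes m}(\vect y)=u(y_1)\cdots u(y_m)$. Terms with $k=0$ carry no
integration.

\begin{theorem}\label{thm:exp}
Assume~\eqref{eq:fp} with $t\ge0$, and let $\mathsf P$ be the Gibbs measure.
\begin{enumerate}
\item[(a)] For all $n\in\N$ and $\lambda^n$-almost all $\vect x$,
\begin{equation}\label{eq:bound}
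 \sum_{k=0}^\infty\frac{\e^{tk}}{k!}\int|\psi_{n,n+k}(\vect x,\vect y)|
 \,\dd\sigma^k(\vect y)\le\e^{-H_n(\vect x)}\,\e^{a(x_1)+\dots+a(x_n)}.
\end{equation}
\item[(b)] For all $n\in\N$ and $\sigma^n$-almost all $\vect x$,
\[
 \rho_n(\vect x)=\sum_{k=0}^\infty\frac1{k!}\int\psi_{n,n+k}(\vect x,\vect y)
 \,\dd\sigma^k(\vect y).
\]
\item[(c)] If $u:\X\to\C$ satisfies $|u|\le\e^t$ and $\|(1-u)\e^a\|<\infty$, then
$\mathsf E[u^\eta]=\e^{C(u)}$, with the absolutely convergent series
\[
 C(u):=\sum_{m=1}^\infty\frac1{m!}\int(u^{\otimes m}-1)\,\varphi_m^{\mathsf T}
 \,\dd\sigma^m .
\]
\item[(d)] If $t>0$, then for all $n\in\N$ and $\sigma^n$-almost all $\vect x$,
\begin{equation}\label{eq:trunc}
 \rho_n^{\mathsf T}(\vect x)=\sum_{k=0}^\infty\frac1{k!}\int
 \varphi^{\mathsf T}_{n+k}(\vect x,\vect y)\,\dd\sigma^k(\vect y),
\end{equation}
and for $\lambda$-almost all $x$,
\begin{equation}\label{eq:truncbound}
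 \sum_{k=0}^\infty\frac1{k!}\int|\varphi^{\mathsf T}_{n+k}(x,\cdot)|
 \,\dd\sigma^{n-1+k}\le\frac{(n-1)!}{(\e^t-1)^{n-1}}\,\e^{a(x)}.
\end{equation}
\end{enumerate}
\end{theorem}

With $u=\e^{-h}$ in (c), this contains Theorems~2.4--2.6 of~\cite{jansen}.

\section{Bogoliubov equation. Existence and uniqueness}\label{sec:proof}

In this section we assume~\eqref{eq:lin} and prove Theorem~\ref{thm:main}. Let
\[
 \U=\{u:\X\to[0,1]\ :\ \|1-u\|<\infty\}.
\]
This set is convex and closed under products, and by~\eqref{eq:lin} it contains
every $b_x$. Given two functions $u_0,u_1$, we always write
$u_s=(1-s)u_0+su_1$ for $s\in[0,1]$.

\begin{lemma}\label{lem:bog}
Let $\mathsf P$ be a probability measure on $\mathcal N$ with intensity at most
$\sigma$. Then
\begin{equation}\label{eq:lip}
 |G(u_1)-G(u_0)|\le\|u_1-u_0\|\qquad(u_0,u_1\in\U).
\end{equation}
Moreover, $\mathsf P\in\mathscr G(z)$ if and only if, for all $u_0,u_1\in\U$ and
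$s\in[0,1]$,
\begin{equation}\label{eq:bog}\tag{B}
 \frac{\dd}{\dd s}G(u_s)=\int(u_1-u_0)(x)\,G(u_sb_x)\,\dd\sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $g=u_1-u_0$. The variable $\int|g|\,\dd\eta$ has expectation at most
$\|g\|<\infty$. The product rule and dominated convergence therefore give
\begin{equation}\label{eq:product}
 \frac{\dd}{\dd s}G(u_s)
 =\mathsf E\Bigl[\int g(x)\,u_s^{\eta-\delta_x}\,\dd\eta(x)\Bigr].
\end{equation}
The right side is bounded in modulus by $\|g\|$, which proves~\eqref{eq:lip}. If
$\mathsf P\in\mathscr G(z)$, then~\eqref{eq:gnz} turns~\eqref{eq:product}
into~\eqref{eq:bog}.

Conversely, assume~\eqref{eq:bog}. Take $u_0=u\in\U$ and
$u_1=u\one_{\X\setminus B}$ with $B$ bounded. Comparing~\eqref{eq:bog}
and~\eqref{eq:product} at $s=0$ gives
\[
 \mathsf E[\eta(B)\,u^\eta]
 =\int_B\mathsf E\bigl[u^{\eta+\delta_x}\,\e^{-W(x;\eta)}\bigr]\,\dd\sigma(x).
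\]
For fixed $B$, each side is the integral of $\eta\mapsto u^\eta$ against a finite
measure on $\mathcal N$. By (F1) the two measures agree. So~\eqref{eq:gnz} holds
for indicators of rectangles $B\times A$ with $B$ bounded, and hence for all $F$.
\end{proof}

\begin{prop}\label{prop:existence}
The set $\mathscr G(z)$ is not empty.
\end{prop}

\begin{proof}
Let $\Lambda_n\uparrow\X$ be balls, and let $\mathsf P_n$ have density
proportional to $\e^{-H}$ with respect to the Poisson process of intensity
$\one_{\Lambda_n}\sigma$. Here $H$ is the energy of a finite configuration. Since
$H(\eta+\delta_x)=H(\eta)+W(x;\eta)$, (F2) gives
$\mathsf P_n\in\mathscr G(z\one_{\Lambda_n})$. In particular, each $\mathsf P_n$
has intensity at most $\sigma$. By Markov's inequality and the inner regularity of
$\sigma$, (F3) applies. We pass to a subsequence with a weak limit $\mathsf P$,
which has intensity at most $\sigma$ by Fatou's lemma.

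The generating functionals satisfy $G_n(\e^{-h})\to G(\e^{-h})$ for bounded
continuous $h\ge0$ with bounded support. These functions $\e^{-h}$ are dense in
$\U$ for the $L^1(\sigma)$ distance, so $G_n\to G$ on all of $\U$
by~\eqref{eq:lip}. Lemma~\ref{lem:bog}, for the activity $z\one_{\Lambda_n}$, gives
\[
 G_n(u_\tau)-G_n(u_0)=\int_0^\tau\!\!\int_{\Lambda_n}(u_1-u_0)(x)\,G_n(u_sb_x)
 \,\dd\sigma(x)\,\dd s\qquad(u_0,u_1\in\U,\ 0\le\tau\le1).
\]
By dominated convergence, the same holds with $G$ and $\X$ in place of $G_n$ and
$\Lambda_n$. The inner integral is continuous in $s$ by~\eqref{eq:lip}.
Differentiating in $\tau$ yields~\eqref{eq:bog}, so $\mathsf P\in\mathscr G(z)$.
\end{proof}

For uniqueness, let $\mathsf P$ be any Gibbs measure. Since
$G(u_sb_x)\le G(u_s)$, equation~\eqref{eq:bog} with $u_0=1$ and $u_1=u\in\U$ gives
$\frac{\dd}{\dd s}G(u_s)\ge-\|1-u\|\,G(u_s)$. Hence $G(u)\ge\e^{-\|1-u\|}>0$, and
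we may define
\[
 r(x;u):=G(ub_x)/G(u)\in[0,1]\qquad(x\in\X,\ u\in\U).
\]
Divide~\eqref{eq:bog} by $G(u_s)$ and integrate:
\begin{equation}\label{eq:log}
 \log\frac{G(u_1)}{G(u_0)}=\int_0^1\!\!\int(u_1-u_0)(y)\,r(y;u_s)
 \,\dd\sigma(y)\,\dd s.
\end{equation}
For $u_0=u$ and $u_1=ub_x$ this reads
\begin{equation}\label{eq:rec}\tag{R}
 r(x;u)=\exp\Bigl(-\int_0^1\!\!\int|f(x,y)|\,u(y)\,r\bigl(y;u(1+sf_x)\bigr)
 \,\dd\sigma(y)\,\dd s\Bigr).
\end{equation}

\begin{lemma}\label{lem:rec}
Equation~\eqref{eq:rec} has at most one solution $r:\X\times\U\to[0,1]$.
\end{lemma}

\begin{proof}
Let $Mq(x)=\int|f(x,y)|\,q(y)\,\dd\sigma(y)$. Condition~\eqref{eq:lin} says that
$1+M\e^a\le\e^a$. Iterating it gives
\begin{equation}\label{eq:sum}
 \sum_{n=0}^\infty M^n1\le\e^a<\infty .
\end{equation}
Let $r,r'$ be two solutions, and suppose that $|r(x;u)-r'(x;u)|\le q(x)$ for all
$x$ and $u$. Since $|\e^{-\alpha}-\e^{-\beta}|\le|\alpha-\beta|$ for
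$\alpha,\beta\ge0$, equation~\eqref{eq:rec} gives the same bound with $Mq$ in place
of $q$. Starting from $q=1$, we obtain $|r(x;u)-r'(x;u)|\le M^n1(x)$ for all $n$.
The right side tends to zero by~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Gibbs measure exists by Proposition~\ref{prop:existence}. Any two Gibbs measures
have the same $r$ by Lemma~\ref{lem:rec}. They therefore have the same $G$ on
$\U$, by~\eqref{eq:log} with $u_0=1$. By (F1) they are equal.
\end{proof}

\begin{remark}[Existence]
Proposition~\ref{prop:existence} uses~\eqref{eq:lin} only through
$\|f_x\|<\infty$. Its proof therefore gives the general existence theorem
\cite[Theorem~B.1]{jansen}.
\end{remark}

\begin{remark}[Random connection model]
Join pairs of points of a Poisson process of intensity $\sigma$ independently with
probability $|f|$. By repeated use of (F2), $M^n1(x)$ is the expected number of
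self-avoiding paths of length $n$ from an added point $x$. By~\eqref{eq:sum}, the
cluster of $x$ has expected size at most $\e^{a(x)}$. Thus~\eqref{eq:fp} rules out
percolation, which answers the question at the end of \cite[Appendix~C]{jansen}.
It also follows that Theorem~\ref{thm:main} can be deduced from the theorem of
Betsch and Last~\cite{bl}, who discuss such branching bounds. We accordingly claim
no new domain of uniqueness.
\end{remark}

\section{Weighted graphs. Convergence of the expansions}\label{sec:graphs}

We now prove Theorem~\ref{thm:exp}(a), starting with three elementary identities.
First, for a symmetric function $A$ on $\X^m$, the product rule gives
\begin{multline}\label{eq:interp}
 \frac1{m!}\int(u_1^{\otimes m}-u_0^{\otimes m})\,A\,\dd\sigma^m\\
 =\int_0^1\!\!\int(u_1-u_0)(y)\Bigl[\frac1{(m-1)!}\int A(y,\cdot)\,
 u_s^{\otimes(m-1)}\,\dd\sigma^{m-1}\Bigr]\dd\sigma(y)\,\dd s,
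\end{multline}
whenever the right side converges absolutely. Second, if the $A_m$ are symmetric
and $\sum_m\frac1{m!}\int|A_m|\,\dd\sigma^m<\infty$, multiplying out the
exponential series gives
\begin{equation}\label{eq:expformula}
 \exp\Bigl(\sum_{m=1}^\infty\frac1{m!}\int A_m\,\dd\sigma^m\Bigr)
 =\sum_{k=0}^\infty\frac1{k!}\int\sum_{\pi\in\mathcal P_k}\prod_{V\in\pi}
 A_{\#V}(\vect y_V)\,\dd\sigma^k(\vect y),
\end{equation}
where the sum over $\mathcal P_0$ equals $1$. Third, with
$b_{\vect x}:=b_{x_1}\cdots b_{x_n}$,
\begin{equation}\label{eq:roots}
 \psi_{n,n+k}(\vect x,\vect y)=\e^{-H_n(\vect x)}\sum_{\pi\in\mathcal P_k}
 \prod_{V\in\pi}\Bigl(\prod_{j\in V}b_{\vect x}(y_j)-1\Bigr)
 \varphi^{\mathsf T}_{\#V}(\vect y_V).
\end{equation}
To see this, delete the roots from a graph and let $\pi$ be the partition of the
remaining vertices into components. The edges between roots are unconstrained and
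contribute $\e^{-H_n(\vect x)}$. Each component is attached to the roots by an
arbitrary non-empty set of edges, and summing over these sets gives the factor in
parentheses.

\begin{prop}\label{prop:conv}
If~\eqref{eq:fp} holds with $t=0$ for every $x$, then for every $x$,
\[
 \sum_{m=1}^\infty\frac1{m!}\int(1-b_x^{\otimes m})\,|\varphi_m^{\mathsf T}|
 \,\dd\sigma^m\le a(x).
\]
\end{prop}

\begin{proof}
Restricting $\sigma$ to a subset preserves the hypothesis. By monotone convergence
we may therefore assume $\|\e^a\|<\infty$. For bounded $w\ge0$, consider the
partition function
\[
 \Xi(w)=\sum_{k=0}^\infty\frac1{k!}\int\e^{-H_k}\,(w\e^a)^{\otimes k}\,\dd\sigma^k .
\]
It is increasing in $w$, and $\Xi(w+w')\le\Xi(w)\,\Xi(w')$ because $v\ge0$. The
hypothesis says that $\Xi(|f_y|)\le\e^{a(y)}$. For $u:\X\to[0,1]$ we have
$1-ub_y=|f_y|+(1-u)b_y$, and so
\begin{equation}\label{eq:submult}
 \Xi(1-ub_y)\le\e^{a(y)}\,\Xi\bigl((1-u)b_y\bigr).
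\end{equation}
We show by induction on $N$ that, for all $x$ and all $u:\X\to[0,1]$,
\begin{equation}\label{eq:induction}
 L_N(x;u):=\sum_{m=1}^N\frac1{m!}\int(1-b_x^{\otimes m})\,|\varphi_m^{\mathsf T}|
 \,u^{\otimes m}\,\dd\sigma^m\le\log\frac{\Xi(1-ub_x)}{\Xi(1-u)}.
\end{equation}
For $u=1$ the right side is $\log\Xi(|f_x|)\le a(x)$, so this proves the
proposition.

The case $N=0$ holds because $\Xi$ is increasing. Assume~\eqref{eq:induction} for
$N$. Using~\eqref{eq:roots} with $n=1$, then~\eqref{eq:expformula}, the induction
hypothesis and~\eqref{eq:submult}, we get
\[
 \sum_{k=0}^N\frac1{k!}\int|\varphi_{1+k}^{\mathsf T}(y,\cdot)|\,u^{\otimes k}
 \,\dd\sigma^k\le\e^{L_N(y;u)}\le\e^{a(y)}\,\frac{\Xi((1-u)b_y)}{\Xi(1-u)}
\]
for all $y$ and $u$. Now apply~\eqref{eq:interp} with $A=|\varphi_m^{\mathsf T}|$,
$u_0=u$ and $u_1=ub_x\le u_0$. Summing over $m\le N+1$ gives
\[
 L_{N+1}(x;u)\le\int_0^1\!\!\int(u_0-u_1)(y)\,\e^{a(y)}\,
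 \frac{\Xi((1-u_s)b_y)}{\Xi(1-u_s)}\,\dd\sigma(y)\,\dd s.
\]
By the product rule, the inner integral equals
$\frac{\dd}{\dd s}\log\Xi(1-u_s)$. This gives~\eqref{eq:induction} for $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(a)]
Replacing $\sigma$ by $\e^t\sigma$, we may assume $t=0$. By~\eqref{eq:roots}
and~\eqref{eq:expformula}, the left side of~\eqref{eq:bound} is at most
\[
 \e^{-H_n(\vect x)}\exp\Bigl(\sum_{m=1}^\infty\frac1{m!}\int
 (1-b_{\vect x}^{\otimes m})\,|\varphi_m^{\mathsf T}|\,\dd\sigma^m\Bigr).
\]
Since $1-b_{\vect x}^{\otimes m}\le\sum_{i=1}^n(1-b_{x_i}^{\otimes m})$,
Proposition~\ref{prop:conv} bounds the series by $\sum_ia(x_i)$.
\end{proof}

\section{Log-Laplace functional and correlation functions}\label{sec:expansions}

It remains to identify the sums of the series. We do this by showing that the
series with one root solves~\eqref{eq:rec}. For $|u|\le\e^t$ let
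\[
 \tilde r(x;u):=\sum_{k=0}^\infty\frac1{k!}\int
 \varphi_{1+k}^{\mathsf T}(x,\cdot)\,u^{\otimes k}\,\dd\sigma^k .
\]
By~\eqref{eq:bound} this is bounded by $\e^{a(x)}$, even with absolute values
under the integrals. Suppose that $|u_0|,|u_1|\le\e^t$ and
$\|(u_1-u_0)\e^a\|<\infty$. Summing~\eqref{eq:interp} over $m$ gives
\begin{equation}\label{eq:logseries}
 \sum_{m=1}^\infty\frac1{m!}\int(u_1^{\otimes m}-u_0^{\otimes m})\,
 \varphi_m^{\mathsf T}\,\dd\sigma^m
 =\int_0^1\!\!\int(u_1-u_0)(y)\,\tilde r(y;u_s)\,\dd\sigma(y)\,\dd s,
\end{equation}
where both sides converge absolutely and are bounded by $\|(u_1-u_0)\e^a\|$.

\begin{lemma}\label{lem:real}
If $u\in\U$ and $\|(1-u)\e^a\|<\infty$, then $G(u)=\e^{C(u)}$.
\end{lemma}

\begin{proof}
For any $u_0\in\U$, condition~\eqref{eq:lin} allows us to take $u_1=u_0b_x$
in~\eqref{eq:logseries}. By~\eqref{eq:expformula} and~\eqref{eq:roots}, the
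exponential of the left side is then $\tilde r(x;u_0)$. Thus $\tilde r$
satisfies~\eqref{eq:rec} on $\X\times\U$. That equation shows first that
$\tilde r>0$ there, and then that $\tilde r\le1$. Lemma~\ref{lem:rec} gives
$\tilde r=r$. Now compare~\eqref{eq:log} and~\eqref{eq:logseries} with $u_0=1$ and
$u_1=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(b)]
Apply~\eqref{eq:gnz} successively to the $n$ variables in
$\mathsf E[\int F\,\dd\eta^{(n)}]$, where $F:\X^n\to\R_+$. The $i$-th application
produces the factor $\exp(-W(x_i;\eta)-\sum_{j<i}v(x_j,x_i))$. Hence
\begin{equation}\label{eq:rho}
 \rho_n(\vect x)=\e^{-H_n(\vect x)}\,G(b_{\vect x})\le1 .
\end{equation}
Since $1-b_{\vect x}\le\sum_i|f_{x_i}|$, Lemma~\ref{lem:real} applies and gives
$G(b_{\vect x})=\e^{C(b_{\vect x})}$. Expand the exponential
by~\eqref{eq:expformula} and use~\eqref{eq:roots}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(c)]
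For complex $u$ with $\|1-u\|<\infty$, the product $u^\eta$ converges absolutely
almost surely. Expanding it in powers of $u-1$ gives
\begin{equation}\label{eq:moments}
 G(u):=\mathsf E[u^\eta]=1+\sum_{n=1}^\infty\frac1{n!}\int(u-1)^{\otimes n}\rho_n
 \,\dd\sigma^n,
\end{equation}
where Fubini's theorem applies because $\rho_n\le1$. By~\eqref{eq:moments}
and~\eqref{eq:logseries}, both $G$ and $C$ are continuous on the class of
functions in~(c), for the distance $\|(u-u')\e^a\|$. It therefore suffices to
treat simple functions $u$, which take values $c_1,\dots,c_p$ on disjoint sets of
finite $\e^a\sigma$-measure and the value $1$ elsewhere. Then $G(u)$ and $C(u)$ are
series of polynomials in $(c_1,\dots,c_p)$. By~\eqref{eq:rho}
and~\eqref{eq:bound}, they converge uniformly on the polydisc $|c_i|\le\e^t$. So
$G(u)-\e^{C(u)}$ is continuous on this polydisc and holomorphic in its interior.
It vanishes on $[0,1]^p$ by Lemma~\ref{lem:real}, and hence everywhere.
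\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(d)]
The binomial theorem gives
$\binom{n-1+k}{k}(\e^t-1)^{n-1}\le\e^{t(n-1+k)}$. Combined with the case of one
root in~\eqref{eq:bound}, this proves~\eqref{eq:truncbound}.

Let $\theta_n$ be the right side of~\eqref{eq:trunc}, and let $0\le g\le\e^t-1$
with $\|g\e^a\|<\infty$. Expand $(1+g)^{\otimes m}-1$ into its non-negative
monomials. Since $C(1+g)$ converges absolutely, we may rearrange it as
\[
 C(1+g)=\sum_{n=1}^\infty\frac1{n!}\int g^{\otimes n}\,\theta_n\,\dd\sigma^n .
\]
Exponentiate by~\eqref{eq:expformula} and compare with~\eqref{eq:moments},
using~(c). Take $g=\sum_{i=1}^nc_i\one_{B_i}$, with small $c_i\ge0$ and arbitrary
sets $B_i$ of finite $\e^a\sigma$-measure. The coefficient of $c_1\cdots c_n$ shows
that $\rho_n$ and
$\sum_{\pi\in\mathcal P_n}\prod_{V\in\pi}\theta_{\#V}(\vect x_V)$ have the same
integral over $B_1\times\dots\times B_n$. They therefore agree $\sigma^n$-almost
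everywhere, and $\theta_n=\rho_n^{\mathsf T}$ by~\eqref{eq:truncdef}.
\end{proof}

\begin{thebibliography}{GJMPPS26}

\bibitem[BL23]{bl}
S.~Betsch and G.~Last, \emph{On the uniqueness of Gibbs distributions with a
non-negative and subcritical pair potential}, Ann. Inst. Henri Poincar\'e Probab.
Stat. \textbf{59} (2023), arXiv:2108.06303.

\bibitem[Bog46]{bogoliubov}
N.~N. Bogoliubov, \emph{Problems of a dynamical theory in statistical physics}
(Russian), Gostekhizdat, Moscow, 1946.

\bibitem[DVJ08]{dvj}
D.~J. Daley and D.~Vere-Jones, \emph{An introduction to the theory of point
processes, Vol.~II}, second ed., Springer, 2008.

\bibitem[Far08]{faris}
W.~G. Faris, \emph{A connected graph identity and convergence of cluster
expansions}, J. Math. Phys. \textbf{49} (2008).

\bibitem[Fia20]{fialho}
P.~M.~S. Fialho, \emph{Abstract polymer gas. A simple inductive proof of the
Fern\'andez--Procacci criterion}, 2020, arXiv:2001.00652.

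\bibitem[FP07]{fp}
R.~Fern\'andez and A.~Procacci, \emph{Cluster expansion for abstract polymer
models. New bounds from an old approach}, Comm. Math. Phys. \textbf{274} (2007).

\bibitem[GJMPPS26]{gap}
A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller,
\emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral
gaps}, 2026, arXiv:2606.28009.

\bibitem[HV20]{hv}
N.~J.~A. Harvey and J.~Vondr\'ak, \emph{An algorithmic proof of the Lov\'asz local
lemma via resampling oracles}, SIAM J. Comput. \textbf{49} (2020).

\bibitem[HZ20]{hz}
P.~Houdebert and A.~Zass, \emph{An explicit Dobrushin uniqueness region for Gibbs
point processes with repulsive interactions}, 2020, arXiv:2009.06352.

\bibitem[Jan19]{jansen}
S.~Jansen, \emph{Cluster expansions for Gibbs point processes}, Adv. in Appl.
Probab. \textbf{51} (2019), arXiv:1807.10725. Theorem numbers refer to the version
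dated 17 June 2019.

\bibitem[JK21]{jk}
S.~Jansen and L.~Kolesnikov, \emph{Cluster expansions: Necessary and sufficient
convergence conditions}, 2021, arXiv:2112.13134.

\bibitem[Kir35]{kirkwood}
J.~G. Kirkwood, \emph{Statistical mechanics of fluid mixtures}, J. Chem. Phys.
\textbf{3} (1935).

\bibitem[KKO05]{kko}
Yu.~G. Kondratiev, T.~Kuna, and M.~J. Oliveira, \emph{Non-equilibrium stochastic
dynamics of continuous systems and Bogoliubov generating functionals}, 2005,
arXiv:math-ph/0505049.

\bibitem[LP17]{lp}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge
University Press, 2017.

\bibitem[Mee70]{meeron}
E.~Meeron, \emph{Bounds, successive approximations, and thermodynamic limits for
distribution functions, and the question of phase transitions for classical
systems with non-negative interactions}, Phys. Rev. Lett. \textbf{25} (1970).

\bibitem[MP20]{mp1}
M.~Michelen and W.~Perkins, \emph{Analyticity for classical gasses via recursion},
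2020, arXiv:2008.00972.

\bibitem[MP21]{mp2}
M.~Michelen and W.~Perkins, \emph{Potential-weighted connective constants and
uniqueness of Gibbs measures}, 2021, arXiv:2109.01094.

\bibitem[NF19]{nf}
T.~X. Nguyen and R.~Fern\'andez, \emph{Convergence of cluster and virial
expansions for repulsive classical gases}, 2019, arXiv:1909.13257.

\bibitem[Rue69]{ruelle}
D.~Ruelle, \emph{Statistical mechanics: Rigorous results}, W.~A. Benjamin, 1969.

\bibitem[Uel04]{ueltschi}
D.~Ueltschi, \emph{Cluster expansions and correlation functions}, Mosc. Math. J.
\textbf{4} (2004).

\end{thebibliography}

\end{document}
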